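\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ubar}[1]{\underline{#1}}

\title{\textbf{Convex Function Intervals with Arbitrary Boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the extreme points of \emph{convex function intervals} with no assumption on their boundaries. The level boundaries may be kinked, non-convex, discontinuous or infinite, the slope boundaries may be type-dependent, and convexity may be replaced by convexity of any higher order. We obtain: (i) necessary and sufficient conditions for \emph{extremality}, which extend the theorem of Augias and Uhe (2025); and (ii) an explicit basis for every finite-dimensional \emph{face}, which yields the extreme points under finitely many linear side constraints. The results apply to mean-based persuasion with an arbitrary prior, to screening with arbitrary reservation utilities, and to higher-order stochastic dominance. They also show that, once the upper boundary has kinks, extremality can no longer be read off the pattern of binding constraints.
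\end{abstract}

\section{Introduction}

This paper describes the extreme points of sets of convex functions whose levels and slopes are bounded above and below. \citet{AU} call such sets \emph{convex function intervals} (CFIs) and show that they are the feasible sets of many screening, delegation, contest and persuasion problems. Their main theorem characterizes the extreme points under three restrictions: both level boundaries are convex, the slope boundaries are constants, and the upper level boundary is differentiable. Each restriction has economic content. The first requires that outside options come from a menu. The second excludes type-dependent floors and caps on allocations. The third excludes priors with interior atoms in persuasion.

Our first main result (Theorem~\ref{thm:ext}) removes all three restrictions: the four boundaries are arbitrary functions with values in $[-\infty,+\infty]$. It also holds when convexity is replaced by monotonicity of the $r$-th derivative, for any $r\ge1$. An extreme point is characterized by a finiteness condition, a \emph{counting} condition and a \emph{growth} condition.

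The growth condition has no counterpart in the smooth case. An affine segment that touches a smooth boundary at an interior point cannot move. A segment that touches a kink can rotate around it like a lever, and so passes a perturbation on to its neighbor. Levers form \emph{chains}, possibly infinite ones, and a chain can move only if the perturbation it transmits stays within a constant multiple of the available slack. \citet[Remark~1]{AU} state without proof that their theorem can be extended to non-differentiable upper boundaries. Example~\ref{ex:threshold} shows that any extension needs a condition of this new kind. It gives one distribution of posterior means and a family of priors indexed by $\theta\in(0,1)$, all with the same pattern of binding constraints, such that the distribution is extreme exactly when $\theta>1/5$.

Our second main result (Theorem~\ref{thm:face}) measures how far a function is from being extreme. Under the finiteness condition, the dimension of the smallest face containing the function is the number of chains that can move. When that number is finite, their motions are a basis of the feasible two-sided perturbations. This gives an exact description of the extreme points under side constraints such as budget or moment conditions.

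\subsection{Discussion of the Literature}

\paragraph{Extreme points in economic design.}
The closest work is \citet{AU}, whose framework and perturbation approach we adopt. They build on the majorization results of \citet{KMS} and \citet{ABSY}, which characterize the extreme mean-preserving contractions of a \emph{continuous} distribution. For a prior with $n$ support points, \citet{WW} prove the necessary condition that an extreme contraction has at most $n$ support points. \citet{Wang} characterizes extreme contractions in any dimension when the prior does not charge the boundaries of the irreducible components, and shows that the local condition is no longer sufficient otherwise. Theorem~\ref{thm:ext} covers every prior on a compact interval. \citet{YZ} treat monotone functions between two bounds, which corresponds here to slope boundaries alone. Side constraints are studied by \citet{Nikzad} and \citet{CS} for majorization sets, and by \citet{BCM} for Lorenz curves.

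\paragraph{Splines.}
The counting condition and the definition of a finite chain are versions of the interlacing condition of \citet{SW}. Our main tool, counting sign changes among successive derivatives, is the Budan--Fourier theorem for splines of \citet{Melkman} and \citet{dBS}. The growth of splines with infinitely many prescribed zeros is studied by \citet{Schoenberg} for equally spaced knots, and by \citet{deBoor} for odd degree with zeros at the knots. The idea of ranking solutions by growth is also familiar from disconjugate differential equations \citep{Hartman}. We need such a ranking for arbitrary knots and zeros, valid for values and top derivatives at once (Lemma~\ref{lem:growth}). All the facts about splines that we use are proved below.

\section{The Structure of General Intervals}

\subsection{Notations and Definitions}

\subsubsection{Intervals of Order $r$}

Let $X=[0,1]$ and let $r\ge1$ be an integer. Denote by $\mathcal{K}_r$ the set of $u\in C^{r-1}(X)$ such that $u^{(r-1)}$ is convex. Derivatives of order $r$ are always right derivatives, so $u^{(r)}$ is non-decreasing and right-continuous on $(0,1)$. We write $\Delta f(x)=f(x)-f(x^-)$ and $x_+=\max\{x,0\}$.

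\begin{definition}
Let $\ubar u,\bar u,\ubar s,\bar s\colon X\to[-\infty,+\infty]$ be arbitrary functions. The associated \emph{interval of order $r$} is the convex set
\[
\U=\bigl\{u\in\mathcal{K}_r \;\big|\; \ubar u\le u\le\bar u \text{ on } X,\ \ \ubar s\le u^{(r)}\le\bar s\text{ on }(0,1)\bigr\}.
\]
\end{definition}

A CFI in the sense of \citet{AU} has $r=1$, finite constants $\ubar s,\bar s$, and $\ubar u,\bar u\in\U$.

From now on we fix $u\in\U$. Its \emph{curvature} is the measure $\kappa=\diff u^{(r)}$ on $(0,1)$. Its \emph{level slack} and \emph{slope slack} are
\[
g=\min\{u-\ubar u,\ \bar u-u\},\qquad \rho=\min\{u^{(r)}-\ubar s,\ \bar s-u^{(r)}\},
\]
with $g=+\infty$ outside $X$ and $\rho=+\infty$ outside $(0,1)$.

\subsubsection{Contacts and Cells}

For $x\in\R$, let $m(x)$ be the least $j\in\{0,\dots,r-1\}$ such that $g(y)\ge c|y-x|^j$ for some $c>0$ and all $y$ in a neighborhood of $x$ (with $0^0=1$). If there is no such $j$, let $m(x)=r$. A point with $m(x)\ge1$ is a \emph{contact} of \emph{order} $m(x)$. When the level boundaries are continuous, the contacts are the points where $u$ touches one of them.

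A \emph{cell} is an interval $[a,b)$ such that $(a,b)$ is a maximal non-empty open subinterval of $(0,1)$ on which $u^{(r)}$ is constant. It is \emph{free} if:
\begin{enumerate}[(F1)]
\item $u^{(r)}$ jumps at each endpoint that lies in $(0,1)$;
\item $\inf_{[a,b)}\rho>0$;
\item for each $x\in[a,b]$ there is $c>0$ with $g(y)\ge c|y-x|^r$ for all $y\in[a,b]$ near $x$.
\end{enumerate}
We also count the $2r$ \emph{outer cells} $[-j,-j+1)$ and $[j,j+1)$, $j=1,\dots,r$, as free cells. They let us treat the endpoints of $X$ like any other point. Two free cells are \emph{consecutive} if no free cell lies between them. The \emph{span} of a family of cells is the interior of the convex hull of their union.

An interval $[s,t)$ with $0<s<t<1$ is \emph{loose} if $\inf_{[s,t)}\rho>0$ and the restriction of $\kappa$ to $[s,t]$ has at least two points in its support. We call $u$ \emph{tame} if no interval without contacts contains infinitely many disjoint loose intervals. With constant slope boundaries, this means that $\supp\kappa$ is finite in every interval without contacts.\footnote{Every loose interval contains a point of $\supp\kappa$. Conversely, if $x_1,x_2,\dots$ is a strictly monotone sequence in $\supp\kappa$, the intervals with endpoints $x_{4i}$ and $x_{4i+3}$, $i\ge1$, are disjoint, and each is loose if $\rho$ is bounded away from zero on it. For constant slope boundaries this is automatic.\label{fn:loose}}

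\subsubsection{Chains and Their Motions}

\begin{definition}[Chains]\label{def:chain}
Let $I$ be a finite or infinite set of at least $r+1$ consecutive integers. A \emph{chain} consists of consecutive free cells $C_n=[a_n,b_n)$, $n\in I$, numbered from left to right, and of a non-decreasing list $(z_n)$ of all the contacts in their span, each repeated according to its order. The list must be indexed by $\{n\mid n-1\in I,\ n+r\in I\}$ and satisfy
\begin{equation}\label{eq:interlace}
a_n<z_n<b_{n+r-1}.
\end{equation}
Chains that differ by a common shift of all indices are identified.
\end{definition}

Given a chain and $p,q\in I$ with $q-p\ge r$, consider the functions
\begin{equation}\label{eq:trunc}
\phi_{p,q}(x)=\sum_{n=p}^{q}\frac{c_n}{r!}\bigl[(x-a_n)_+^r-(x-b_n)_+^r\bigr]
\end{equation}
that vanish on $[b_q,\infty)$ and, with multiplicity, at $z_{p+1},\dots,z_{q-r}$. These requirements are $q-p$ linear equations in the $q-p+1$ unknowns $c_n$.

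\begin{proposition}\label{prop:motion}
Fix $n_0\in I$. Whenever $p\le n_0\le q$, these equations have a unique solution with $c_{n_0}=1$. As $\{p,\dots,q\}$ increases to $I$, the solutions converge locally uniformly on the span $J$ of the chain. The limit $\phi$ satisfies $\phi^{(r)}=\sum_{n\in I}c_n\Ind_{C_n}$ on $J$, with every $c_n\neq0$.
\end{proposition}

The proof is in Appendix~\ref{app:motion}. We extend $\phi$ by zero outside $J$ and call it the \emph{motion} of the chain. Up to a scalar, it depends only on the positions and numbering of the cells and contacts. The \emph{strain} of the chain is the supremum of the three ratios
\begin{equation}\label{eq:strain}
\frac{|\phi(x)|}{g(x)},\qquad \frac{|\phi^{(r)}(x)|}{\rho(x)},\qquad \frac{|\Delta\phi^{(r)}(x)|}{\Delta u^{(r)}(x)},
\end{equation}
where $x$ ranges respectively over $J$, over the cells $C_n$, and over their endpoints in $(0,1)$, and $0/0=0$. A chain with finite strain is \emph{mobile}. Finite chains are always mobile (Lemma~\ref{lem:strain}).

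\subsection{Mean-Based Persuasion with an Arbitrary Prior}\label{sec:running}

Our running example is the following. A state in $X$ has prior distribution $F$ with mean $\mu$. A distribution $G$ of posterior means is induced by some signal if and only if $u(x)=\int_0^xG$ belongs to the CFI with
\[
\ubar u(x)=(x-\mu)_+,\qquad \bar u(x)=\int_0^xF,\qquad [\ubar s,\bar s]=[0,1]
\]
\citep[see][]{GK}. The kinks of $\bar u$ are the atoms of $F$ in $(0,1)$. The cells in $X$ are the gaps in the support of $G$. Bounds on informativeness are obtained by replacing $\ubar u$ and $\bar u$ with the integrals of two other distributions.

\subsection{The Extreme Points of General Intervals}

\subsubsection{Characterization of Extreme Points}

\begin{theorem}[Extreme points]\label{thm:ext}
Let $\U$ be any interval of order $r\ge1$. A function $u\in\U$ is an extreme point of $\U$ if and only if the following three conditions hold:
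\begin{enumerate}
\item $u$ is tame.
\item For every $k$, the span of any $k$ consecutive free cells contains at least $k-r$ contacts, counted with their orders.
\item Every infinite chain has infinite strain.
\end{enumerate}
Moreover, condition 2 holds if and only if there is no finite chain.
\end{theorem}

The proof is in Appendix~\ref{app:main}. We first explain the conditions and sketch the argument.

\subsubsection{Interpretation of the Conditions in Theorem~\ref{thm:ext}}

Take $r=1$. The cells in $X$ are then the affine pieces of $u$. A piece is free if it ends at kinks of $u$ or at endpoints of $X$, stays away from the slope boundaries, and is nowhere tangent to a level boundary.

\paragraph{Levers.}
Call a contact in the interior of a free cell a \emph{pivot}. By \eqref{eq:interlace}, each cell of a chain other than the first and the last has exactly one pivot, and the span contains no other contact. The motion rotates each piece around its pivot and translates the graph of $u$ between cells. Setting $z_n=a_n$ for a first cell and $z_n=b_n$ for a last cell, we get
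\begin{equation}\label{eq:lever}
\phi(x)=c_n(x-z_n)\ \text{ on } C_n,\qquad c_{n+1}=-\,\frac{b_n-z_n}{z_{n+1}-a_{n+1}}\;c_n .
\end{equation}

\paragraph{Counting.}
Condition 2 forbids two free cells without pivots from being joined by finitely many levers (possibly none) with no other contact in between.

\paragraph{Growth.}
Condition 3 concerns infinite sequences of levers. By \eqref{eq:lever}, the slopes $c_n$ are products of lever ratios. The condition asks that these products make one of the ratios \eqref{eq:strain} unbounded.

\begin{corollary}\label{cor:smooth}
Let $r=1$, with arbitrary slope boundaries. Suppose that $\ubar u$ is continuous and convex, or differentiable, or identically $-\infty$, and that $\bar u$ is continuous and convex, or identically $+\infty$.
\begin{enumerate}[(i)]
\item If $\bar u$ has finitely many kinks, then $u$ is extreme if and only if conditions 1 and 2 hold.
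\item If $\bar u$ has no kink, then $u$ is extreme if and only if it is tame and any two consecutive free cells $[a,b)$ and $[a',b')$, $b\le a'$, are separated by a contact in $[b,a']$.
\end{enumerate}
\end{corollary}

\begin{proof}
At a pivot $z$, the function $u$ is locally affine, $g(z)=0$, and $g(y)\ge c|y-z|$ nearby. The function $u-\ubar u$ cannot have such a minimum, since it is locally concave, differentiable or infinite. So $z$ is a kink of $\bar u$. If $\bar u$ has $k$ kinks, every chain therefore has at most $k+2$ cells. Apply Theorem~\ref{thm:ext}.
\end{proof}

For CFIs, part (ii) is Theorem~1 of \citet{AU} in our vocabulary. Their tangent and slope-saturated segments lie in cells that are not free, and their conditions on the endpoints of the remaining segments supply the separating contacts.

\subsubsection{Extreme Points of the Persuasion Interval}

Theorem~\ref{thm:ext} and formula \eqref{eq:lever} give the extreme distributions of posterior means for every prior in Section~\ref{sec:running}. With finitely many atoms, Corollary~\ref{cor:smooth}(i) applies. With infinitely many, condition 3 is needed.

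\begin{example}\label{ex:threshold}
Let $u$ interpolate $x^2/2$ linearly between the points $2^{-n}$, $n\ge0$, with $u(0)=0$. Fix $\theta\in(0,1)$ and put $y_0=1$ and $y_n=(1+\theta)2^{-n-1}$ for $n\ge1$. Let $\bar u$ interpolate $u$ linearly between the $y_n$, with $\bar u(0)=0$. Then $\bar u(x)=\int_0^xF_\theta$ for a prior $F_\theta$ with mean $1/2$ and atoms at the $y_n$, and $u$ belongs to its persuasion interval. We claim that
\[
u\text{ is extreme}\iff\theta>1/5 .
\]

The contacts are $0$ and the $y_n$, so $u$ is tame. The level slack grows linearly away from each $y_n$, so all the cells $[2^{-n-1},2^{-n})$ are free. Each has one pivot, except $[1/2,1)$, which has none. The contact at $1$ separates $[1/2,1)$ from $[1,2)$, and $[-1,0)$ is consecutive to no cell. Hence there is exactly one chain, made of all the cells in $X$.

By \eqref{eq:lever}, for $0<x\le1/4$,
\[
\phi(x/2)=-\frac{\theta}{1-\theta}\,\phi(x),\qquad g(x/2)=\frac{g(x)}4,
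\]
while $\rho$ and $\Delta u'$ are halved when $x$ is halved. Halving $x$ thus multiplies each ratio in \eqref{eq:strain} by $4\theta/(1-\theta)$. The strain is infinite exactly when this factor exceeds one, which proves the claim.
\end{example}

In this example the order of the kinks and contacts is the same for every $\theta$, and no affine piece is tangent to a boundary. So no criterion stated in those terms alone can decide extremality.

\subsubsection{Sketch of the Proof of Theorem~\ref{thm:ext}}

If $u$ is not tame, or some chain is mobile, we construct $h\neq0$ with $u\pm h\in\U$. For the converse, suppose that $u$ is tame and that such an $h$ exists. Then $h$ is a spline whose $r$-th derivative lives on the free cells and which vanishes at the contacts. For $r\ge2$, many independent splines can share the same cells and contacts, and $h$ need not be the motion of a chain. We must find a motion that $h$ dominates.

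To do so we count the sign changes in $(h,h',\dots,h^{(r)})$. This count can rise by one when a cell begins, and it falls at each contact. Absent finite chains, its changes are eventually dictated by the cells and contacts near each end of the support of $h$. This singles out a chain. The key step shows that, where cells accumulate, the count determines the rate of growth of a spline and of its $r$-th derivative. The motion of the chain is therefore bounded by a multiple of $h$ near its ends, and its strain is finite.

\section{Faces and Side Constraints}

Let $A(u)$ be the linear space of functions $h$ on $X$ such that $u\pm\varepsilon h\in\U$ for some $\varepsilon>0$. The smallest face of $\U$ containing $u$ is $\U\cap(u+A(u))$, and its dimension is $\dim A(u)$.

\begin{theorem}[Faces]\label{thm:face}
Let $\U$ be any interval of order $r\ge1$ and let $u\in\U$.
\begin{enumerate}[(i)]
\item If $u$ is not tame, then $\dim A(u)=\infty$.
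\item The motions of the mobile chains, restricted to $X$, are linearly independent elements of $A(u)$.
\item If $u$ is tame and has finitely many mobile chains, then their motions span $A(u)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. In Example~\ref{ex:threshold} with $\theta\le1/5$, for instance, $u$ lies inside an edge of the persuasion interval.

\begin{corollary}[Side constraints]\label{cor:side}
Let $\mathcal V\subseteq\U$ be defined by finitely many linear equalities and weak inequalities. Let $u\in\mathcal V$, and let $\Lambda$ be the vector of the linear functionals whose constraints bind at $u$. Then $u$ is extreme in $\mathcal V$ if and only if it is tame and the vectors $\Lambda\phi$, one for each mobile chain, are linearly independent.
\end{corollary}

\begin{proof}
Slack constraints do not restrict small perturbations, so $u$ is extreme in $\mathcal V$ if and only if $\Lambda$ is injective on $A(u)$.\footnote{This reduction holds for general convex sets; see \citet{Dubins} and \citet{HKW}.} Apply Theorem~\ref{thm:face}.
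\end{proof}

\section{Applications}

\subsection{Screening with Arbitrary Reservation Utilities}

An agent of type $x\in X$ gets $xy-t$ from quantity $y$ and payment $t$. Her reservation utility is $u_0(x)$, and the quantity assigned to an interior type must lie in $[\ubar s(x),\bar s(x)]\subseteq[0,1]$. Take allocation rules to be right-continuous. By \citet{Rochet}, the feasible indirect utilities form an interval of order $1$ with $\ubar u=u_0$ and $\bar u=+\infty$.

Theorem~\ref{thm:ext} gives the extremal mechanisms for every $u_0$. In particular it does not need $u_0$ to be implementable, the homogeneity condition of \citet{Jullien} maintained by \citet{AU}. The free cells in $X$ are bunching intervals. If $u_0$ is differentiable, Corollary~\ref{cor:smooth}(ii) says that an extremal mechanism has a binding participation constraint between any two of them. If $u_0$ has concave kinks, bunching intervals can pivot on these kinks, and longer chains appear.

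\subsection{Higher-Order Stochastic Dominance Intervals}

For a distribution $F$ on $X$, let $I_F(x)=\frac1{r!}\int(x-t)_+^r\,\diff F(t)$. Given $F_1$ and $F_2$, let $\mathcal D$ be the set of $F$ with $I_{F_1}\le I_F\le I_{F_2}$ on $X$. When $F_1$ and $F_2$ share their first $r$ moments, $\mathcal D$ is an interval in the $(r+1)$-convex order \citep{DLS}. For $r=1$ this is two-sided majorization, and for $r=2$ it bounds downside risk \citep{MGT}.

The map $F\mapsto I_F$ is an affine bijection from $\mathcal D$ onto the interval of order $r$ with boundaries $I_{F_1},I_{F_2},0,1$. Indeed, any $u$ in that interval satisfies $0\le u\le x^r/r!$, so it is the $r$-fold integral from $0$ of $u^{(r)}$. Theorem~\ref{thm:ext} and Corollary~\ref{cor:side} therefore characterize the extreme points of $\mathcal D$, with or without side constraints. Here is one consequence.

\begin{corollary}
Let $F$ be extreme in the subset of $\mathcal D$ defined by $k\ge0$ linear constraints. Let $d_i$ be the number of support points of $F$ in the $i$-th component of $\{x\in(0,1)\mid I_{F_1}(x)<I_F(x)<I_{F_2}(x)\}$. Then $\sum_i(d_i-r-1)_+\le k$.
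\end{corollary}

\begin{proof}
By tameness each $d_i$ is finite. The cells between these $d_i$ points are free, and any $r+1$ consecutive ones form a finite chain. There are at most $k$ mobile chains by Corollary~\ref{cor:side}.
\end{proof}

For $r=1$ and $k=0$ this is the bi-pooling bound of \citet{KMS} and \citet{ABSY}.

\section{Concluding remarks}

For convex functions on a compact interval, Theorem~\ref{thm:ext} covers all pointwise bounds on levels and slopes. For $r\ge2$, we have not allowed bounds on the intermediate derivatives. With such bounds, counting fails even when finitely many constraints bind: among the $u\in\mathcal K_2$ with $u(0)=u(1)=u'(\xi)=0$, the zero function can only be perturbed by multiples of $x(1-x)$, so it is extreme if and only if $\xi\ne1/2$. We also do not treat functions of several variables, where extremal convex functions are dense \citep{Johansen,Bronshtein}.

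\clearpage
\appendix

\begin{center}
\Large\textbf{Mathematical Appendix}
\end{center}

\section{Splines and Chains}

\subsection{Preliminaries}

A \emph{frame} consists of disjoint intervals $C_n=[a_n,b_n)$, numbered from left to right by consecutive integers, with bounded span $J=(a,b)$, and of a function $m\colon J\to\{0,\dots,r\}$ that is non-zero at finitely many points of each compact subset of $J$. We keep the words cell and contact. Except for the truncations in Appendix~\ref{app:motion}, the $C_n$ will be consecutive free cells and $m$ will be the contact order. An end of $J$ is \emph{finite} if it is an endpoint of one of the $C_n$, and \emph{infinite} otherwise.

Let $\nu(x)=\max\{n\mid a_n\le x\}$. Let $M$ be an integer-valued right-continuous step function on $J$ with $\Delta M=m$, and put $N=\nu-M$.

A \emph{spline} is a piecewise polynomial $h\in C^{r-1}(J)$ such that $h^{(r)}=\sum_nc_n(h)\Ind_{C_n}$ and $h^{(j)}(x)=0$ whenever $j<m(x)$. It is \emph{clamped} if $h,\dots,h^{(r-1)}$ tend to zero at each finite end. It is \emph{proper} on an open interval if it vanishes identically on no subinterval. The maximal open intervals on which it is proper are its \emph{components}. Let
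\[
\sigma_h(x)=\text{the number of sign changes in }\bigl(h(x),h'(x),\dots,h^{(r)}(x)\bigr),
\]
zeros being deleted. We call $h$ \emph{regular} on an open interval if it is proper there and $N-\sigma_h$ is constant there.

We will often use the following remark.
\begin{enumerate}[leftmargin=*,label=(E)]
\item Let $(a',b')$ be a component of $h$. If $a'\in J$, or if $a'=a$ is a finite end and $h$ is clamped, then $h=c(x-a')^r$ with $c\ne0$ just to the right of $a'$. So $a'$ is the left endpoint of a cell, and $\sigma_h=0$ just to its right. In the symmetric situation, $b'$ is the right endpoint of a cell, and $\sigma_h=r$ just to its left.
\end{enumerate}

The monotonicity statement in the next lemma is the Budan--Fourier theorem in our setting.

\begin{lemma}\label{lem:BF}
Let $h$ be a spline that is proper on an open interval $J'\subseteq J$. On $J'$, the function $N-\sigma_h$ is non-decreasing and $\sigma_h(x^-)\ge m(x)$. If $h$ is regular on $J'$, with $N-\sigma_h=\iota$, then:
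\begin{enumerate}[(i)]
\item $\sigma_h(a_n)\ge1$ if $a_n\in J'$, and $\sigma_h(b_n^-)\le r-1$ if $b_n\in J'$.
\item There is $\eta=\pm1$ such that $\sgn h=\eta(-1)^M$ on $J'$ off the contacts, and $\sgn c_n(h)=\eta(-1)^{n-\iota}$ if $a_n\in J'$.
\item Let $n=\nu(x)$, let $[x,a_{n+r+1}]\subset J'$, and put $L=a_{n+r+1}-x$. If the list $(h^{(s)}(x),\dots,h^{(r)}(x))$ has a sign change, then
\[
|h^{(s)}(x)|\le\sum_{i=s+1}^rL^{i-s}\,|h^{(i)}(x)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j$ count the sign changes in $(h^{(j)},\dots,h^{(r)})$, so that $\sigma_0=\sigma_h$. Just to the right of $x$, an entry that vanishes at $x$ takes the sign of the first later entry that does not, or stays zero if there is none. So each $\sigma_j$ is a right-continuous step function.

Fix $x\in J'$ and put $e=\Delta\nu(x)\in\{0,1\}$. Let $\tau_j$ count the sign changes in $(h^{(j)}(x),\dots,h^{(r)}(x))$, with the last entry removed if $e=1$. The remaining non-zero entries are continuous at $x$. Hence
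\[
\sigma_j(x^-)\ge\tau_j\ge\sigma_j(x)-e ,
\]
and each $\nu_j=\nu-\sigma_j$ is non-decreasing.

Let $k\ge m(x)$ be the number of leading zeros in $(h(x),\dots,h^{(r-1)}(x))$. Since $h$ is proper, $h(y)\sim c(y-x)^k$ with $c\ne0$ as $y\uparrow x$. So the entries of index $0,\dots,k$ alternate in sign just to the left of $x$, and $\sigma_h(x^-)\ge k+\tau_0\ge m(x)$. Therefore
\begin{equation}\label{eq:BF}
\Delta(N-\sigma_h)(x)\ge\bigl(k-m(x)\bigr)+\bigl(\tau_0+e-\sigma_h(x)\bigr)\ge0 .
\end{equation}
Now let $h$ be regular, so that both brackets in \eqref{eq:BF} vanish at every point.

(i) At $x=a_n$ we get $\sigma_h(a_n)=\tau_0+1$. Hence $\sigma_h(a_n)\ge1$, $c_n(h)\ne0$ and $k<r$. At $x=b_n$ the list has at least one and at most $r+e-k$ non-zero entries, so $\sigma_h(b_n)\le r+e-k-1$. Thus $\sigma_h(b_n^-)=\sigma_h(b_n)-e+k\le r-1$.

(ii) Since $k=m(x)$, the zeros of $h$ are the contacts. If $k=r$, then $x$ lies in a cell by properness and is not its left endpoint, so $h$ is a single polynomial near $x$. In all cases the sign of $h$ is therefore multiplied by $(-1)^{m(x)}$ across $x$. This gives the first formula. At a point of $C_n$ that is not a contact, $\sgn c_n(h)=(-1)^{\sigma_h}\sgn h$ and $M+\sigma_h=n-\iota$. This gives the second.

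(iii) We have $\nu_j\le\nu_{j+1}\le\nu_j+1$ and $\nu_r=\nu$. Let $w_j$ be the first point at which $\nu_j>n$. Then
\[
x<a_{n+1}=w_r\le w_{r-1}\le\dots\le w_0\le a_{n+r+1}.
\]
Put $B_j=\sup_{[x,w_j)}|h^{(j)}|$, so that $B_r=|h^{(r)}(x)|$. On $[w_{j+1},w_j)$ we have $\sigma_j>\sigma_{j+1}$. Hence $h^{(j)}h^{(j+1)}\le0$ there, and $|h^{(j)}|$ is non-increasing. Integrating over $[x,w_{j+1}]$, we obtain
\begin{equation}\label{eq:B}
B_j\le|h^{(j)}(x)|+LB_{j+1}\qquad(j<r).
\end{equation}

If $\sigma_s(x)>0$, then $s<r$ and $\nu_s(x)<n\le\nu_s(w_{s+1})$. So $\nu_s$ jumps at some $y\in(x,w_{s+1}]$. We claim that $h^{(s)}(y)=0$. Otherwise $\sigma_h=\sigma'+\sigma_s$ near $y$, where $\sigma'$ counts the sign changes in $(h,\dots,h^{(s)})$. The argument preceding \eqref{eq:BF} gives $\sigma'(y^-)\ge\sigma'(y)+m(y)$. Hence $\Delta(N-\sigma_h)(y)\ge\Delta\nu_s(y)>0$, contrary to regularity. So $|h^{(s)}(x)|\le LB_{s+1}$, and \eqref{eq:B} completes the proof.
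\end{proof}

\subsection{Growth at an Infinite End}

Ratios of splines are evaluated off the contacts.

\begin{lemma}\label{lem:growth}
Let $b$ be an infinite right end. Let $h$ be a spline that is regular near $b$, and let $f$ be a spline that is not identically zero on any interval $(x,b)$. Then $f$ is regular near $b$, so that $\sigma_f-\sigma_h$ equals a constant $\delta$ near $b$. The ratio $f/h$ has a limit $\ell\in[-\infty,+\infty]$ at $b$, and
\[
\ell=0\iff\delta>0,\qquad 0<|\ell|<\infty\iff\delta=0,\qquad|\ell|=\infty\iff\delta<0 .
\]
If $\ell$ is finite, then $c_n(f)/c_n(h)\to\ell$. The same holds at an infinite left end with $\delta$ replaced by $-\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $f$ is regular near $b$, and $\ell$ exists.} If $f$ were not proper near $b$, it would have a component $(a',b')$ whose closure lies in the interval where $h$ is regular. On it, $\sigma_h-\sigma_f$ is non-decreasing. By (E) and Lemma~\ref{lem:BF}(i), this difference starts at a value at least $1$ and ends at a value at most $-1$, which is impossible. So $f$ is proper near $b$. There $\sigma_h-\sigma_f$ is non-decreasing, bounded and integer-valued. It is thus eventually constant, and $f$ is regular.

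Apply this to $f-th$ for $t\in\R$. By Lemma~\ref{lem:BF}(ii), $f/h-t$ is either zero or of constant sign near $b$. So no $t$ lies strictly between the lower and upper limits of $f/h$.

\textbf{Step 2: if $0<|\ell|<\infty$, then $\delta=0$.} Rescale $f$ so that $\ell=1$. Call \emph{pieces} the cells and the non-empty gaps $[b_n,a_{n+1})$. Their lengths tend to zero at $b$, so infinitely many pieces $P$ are at least as long as all later ones. For $x$ in such a piece, the length $L$ in Lemma~\ref{lem:BF}(iii) is at most $(2r+2)|P|$.

Map $P$ onto $[0,1)$ by an increasing affine change of variable, and divide $f$ and $h$ by $\sup_P|h|$. This gives polynomials $f_P,h_P$ of degree at most $r$, with $\sup_{[0,1]}|h_P|=1$ and $\sup_{[0,1]}|f_P-h_P|\to0$. Along a subsequence, both converge to a polynomial $\pi\neq0$, say of degree $s$. Choose $\xi\in(0,1)$ at which none of $\pi,\dots,\pi^{(s)}$ vanishes. Far enough along the subsequence,
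\[
|h_P^{(s)}(\xi)|>\sum_{i>s}(2r+2)^{i-s}|h_P^{(i)}(\xi)| ,
\]
and likewise for $f_P$. By Lemma~\ref{lem:BF}(iii), neither list of derivatives at $\xi$ has a sign change from index $s$ on. At the corresponding point of $P$, both $\sigma_f$ and $\sigma_h$ therefore equal the number of sign changes in $(\pi(\xi),\dots,\pi^{(s)}(\xi))$. So $\delta=0$.

\textbf{Step 3: if $\ell=0$, then $\delta>0$.} Work on an interval $(x_0,b)$ where $f$ and $h$ are regular. Choose $x$ inside one of its cells such that none of $f(x),\dots,f^{(r)}(x)$ vanishes. Choose a small $t\neq0$ with $th/f<0$ such that $f_t=f+th$ and its derivatives have the same signs at $x$ as those of $f$. Avoiding countably many values of $t$, we may assume that $f_t$ is proper on $(x_0,b)$.

Since $f_t/h\to t$, Step 2 gives $\sigma_{f_t}=\sigma_h$ near $b$. So the non-decreasing function $\sigma_f-\sigma_{f_t}$ equals $0$ near $x$ and $\delta$ near $b$, whence $\delta\ge0$. If $\delta=0$, then $f_t$ is regular on an open interval containing $[x,b)$, and $f_t/f$ has constant sign there. But this ratio is positive at $x$ and negative near $b$. So $\delta>0$.

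Exchanging $f$ and $h$ shows that $|\ell|=\infty$ implies $\delta<0$. The three equivalences follow.

\textbf{Step 4: coefficients.} Let $\ell$ be finite and put $f_0=f-\ell h$. For every $t\in\R$ we have $(h+tf_0)/h\to1$. By Step 2, the splines $h+tf_0$ and $h$ have the same $\iota$ and $\eta$ near $b$. By Lemma~\ref{lem:BF}(ii), $1+t\,c_n(f_0)/c_n(h)>0$ for large $n$. As $t$ is arbitrary, $c_n(f_0)/c_n(h)\to0$.

\textbf{Step 5: left ends.} Reflect the frame and the splines by $x\mapsto-x$. At interior points of cells where none of $h,\dots,h^{(r)}$ vanishes, reflection replaces $\sigma_h$ by $r-\sigma_h$, and $N$ by a constant minus $N$. A regular spline has such points in every cell near the end. By the monotonicity in Lemma~\ref{lem:BF}, reflection therefore preserves regularity near an infinite end. It replaces $\delta$ by $-\delta$ and preserves the ratios $c_n(f)/c_n(h)$.
\end{proof}

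\subsection{Loads}

A \emph{load} on a frame is a function $\lambda$, equal to $N$ plus an integer constant, such that:
\begin{enumerate}[(L1)]
\item $\lambda(a_n)\ge1$ if $a_n\in J$, and $\lambda(b_n^-)\le r-1$ if $b_n\in J$;
\item $\lambda=0$ near a finite left end, and $\lambda=r$ near a finite right end.
\end{enumerate}

\begin{lemma}\label{lem:load}
The numberings $(z_n)$ of the contacts of a frame that satisfy Definition~\ref{def:chain} correspond one-to-one to its loads, through $z_n\le x\iff n\le\nu(x)-\lambda(x)$.
\end{lemma}

\begin{proof}
Choosing a numbering amounts to choosing the additive constant in $M=\nu-\lambda$. Let $p$ and $q$ be the indices of the first and last cells, when they exist. Condition (L2) says that $M$ starts at $p$ and ends at $q-r$. At an infinite left or right end, (L1) forces $M\to-\infty$ or $M\to+\infty$. This gives the index set of Definition~\ref{def:chain}. For $n$ in that set,
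\[
a_n<z_n\iff\lambda(a_n)\ge1,\qquad z_n<b_{n+r-1}\iff\lambda(b_{n+r-1}^-)\le r-1 .
\]
The other instances of (L1) concern $a_n$ for $n>q-r$ and $b_n$ for $n<p+r$. They follow from $p\le M\le q-r$.
\end{proof}

\begin{lemma}\label{lem:extract}
Consider a frame of consecutive free cells with span $(a,b)$. Let $h$ be a proper clamped spline on it that is regular near each infinite end. Then there is a chain with span $(a,b')\subseteq(a,b)$ whose load satisfies $\lambda\ge\sigma_h$, with equality near $a$.
\end{lemma}

\begin{proof}
The function $N-\sigma_h$ is constant near $a$, by assumption or by (E). Choose $\lambda=N+\text{const}$ equal to $\sigma_h$ near $a$. By Lemma~\ref{lem:BF}, $\lambda\ge\sigma_h$ on $(a,b)$, and for $a_n>a$,
\[
\lambda(a_n)=\lambda(a_n^-)+1-m(a_n)\ge\sigma_h(a_n^-)+1-m(a_n)\ge1 .
\]
Let $b'$ be the first $b_n$ with $\lambda(b_n^-)\ge r$, or $b'=b$ if there is none. This is well defined, because $\lambda(b_n^-)\le r-1$ near an infinite left end by Lemma~\ref{lem:BF}(i).

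On a first cell, $\lambda$ starts at $0$ by (E) and does not increase. From one right endpoint to the next, $\lambda(b_n^-)$ rises by at most one. So $\lambda(b'^-)=r$ if $b'$ is one of the $b_n$. Otherwise $b$ is an infinite end, since at a finite end (E) gives $\lambda(b^-)\ge r$. In both cases $\lambda$ is a load on $(a,b')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:motion}}\label{app:motion}

Fix a chain with span $J=(a,b)$ and load $\lambda$. We prove the proposition together with the following fact:
\begin{equation}\label{eq:motion}
\text{up to a scalar, $\phi$ is the only proper clamped spline with }\sigma_\phi=\lambda .
\end{equation}
Any such spline is regular, so all its coefficients $c_n$ are non-zero by Lemma~\ref{lem:BF}(ii) and (E).

Let $f$ be a clamped spline and let $(a',b')$ be one of its components. On it, $\lambda-\sigma_f$ is non-decreasing. By (E), (L1) and (L2):
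\begin{enumerate}[leftmargin=*,label=($*$)]
\item $\lambda-\sigma_f$ starts at a value at least $1$ if $a'\in J$, and at $0$ if $a'=a$ is a finite end. It ends at a value at most $-1$ if $b'\in J$, and at $0$ if $b'=b$ is a finite end.
\end{enumerate}

\textbf{Step 1: finite chains.} The solutions of the linear system for \eqref{eq:trunc} are the clamped splines. There are more unknowns than equations, so a non-zero solution exists. By ($*$), every non-zero solution $f$ is proper on $J$ and has $\sigma_f=\lambda$. In particular $c_{n_0}(f)\ne0$, so the solution space is one-dimensional.

For any chain, the cells $C_p,\dots,C_q$ with the contacts $z_{p+1},\dots,z_{q-r}$ form a finite frame satisfying \eqref{eq:interlace}. Step 1 applies to it and defines $\phi_{p,q}$. On any compact subset of $J$, the contacts and the load of this truncation are those of the chain once $\{p,\dots,q\}$ is large enough.

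\textbf{Step 2: limits of truncations.} Take a sequence of truncations that exhausts $I$. Let $W\subset J$ be a non-degenerate compact interval. The restrictions of splines to $W$ form a finite-dimensional space, so their convergence implies convergence of all derivatives.

We claim that a non-zero limit $f$ on $W$ of multiples of the $\phi_{p,q}$ vanishes on no subinterval. Otherwise there is $x$ in the interior of $W$ such that $f$ vanishes on one side of $x$ and equals $c(y-x)^r$, $c\ne0$, on the other. On the latter side no derivative of order at most $r$ vanishes, so $\sigma_f=\lim\sigma_{\phi_{p,q}}=\lambda$ there. Hence either $x=a_n$ and $\lambda(a_n)=0$, or $x=b_n$ and $\lambda(b_n^-)=r$. Both contradict (L1).

Normalize $\max_{W_0}|\phi_{p,q}|=1$ for one such interval $W_0$. The sequence is bounded on every $W\supset W_0$, since otherwise rescaling would give a non-zero limit on $W$ that vanishes on $W_0$. So a subsequence converges locally uniformly to a proper clamped spline $\phi$.

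Sign changes cannot be gained in a limit, so $\sigma_\phi\le\lambda$. Equality holds at all but finitely many points of each cell with $c_n(\phi)\ne0$. Such points occur arbitrarily close to $b$. This follows from (E) if $b$ is a finite end. If $b$ is an infinite end and $c_n(\phi)=0$ for large $n$, then near $b$ the spline $\phi$ would be a polynomial with infinitely many zeros, contrary to properness. Since $\lambda-\sigma_\phi$ is non-negative and non-decreasing, it is zero on $J$.

\textbf{Step 3: uniqueness.} Let $\phi$ and $\psi$ be proper clamped splines with $\sigma_\phi=\sigma_\psi=\lambda$. By Lemma~\ref{lem:growth} or (E), $\psi/\phi$ has a finite limit at each end. Let $t$ be its limit at $a$, and put $f=\psi-t\phi$. If $a$ is a finite end, $f$ vanishes on the first cell.

Suppose that $f$ has a component $(a',b')$. On it, $\lambda-\sigma_f$ starts at a value at least $1$: by ($*$) if $a'\in J$, and by Lemma~\ref{lem:growth} if $a'=a$, since then $a$ is an infinite end and $f/\phi\to0$. It ends at a value at most $0$: by ($*$), or by Lemma~\ref{lem:growth} if $b'=b$ is an infinite end. This contradicts monotonicity, so $f=0$.

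Hence, once normalized by $c_{n_0}=1$, all subsequential limits in Step 2 coincide, and the truncations converge. \qed

\section{Proofs of Theorems~\ref{thm:ext} and~\ref{thm:face}}\label{app:main}

\subsection{Preliminaries}

By the definition of $\U$, a function $h\in C^{r-1}(X)$ lies in $A(u)$ if and only if, on $(0,1)$, $h^{(r-1)}$ is a primitive of a right-continuous function $h^{(r)}$ of locally bounded variation, and for some $K<\infty$,
\begin{equation}\label{eq:adm}
|h|\le Kg\ \text{ on } X,\qquad |h^{(r)}|\le K\rho\ \text{ and }\ |\diff h^{(r)}|\le K\kappa\ \text{ on }(0,1).
\end{equation}

Every $h\in C^{r-1}(X)$ has a unique $C^{r-1}$ extension to $\R$ that is a polynomial of degree at most $r$ on each outer cell and vanishes outside $[-r,r+1]$. Indeed, to the left of $0$ the extension has the form $\sum_{j=1}^r\alpha_j(x+j)_+^r$, and matching $h(0),\dots,h^{(r-1)}(0)$ is a Vandermonde system. The right side is symmetric. We identify $h$ with this extension.

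If $h\in A(u)$, then $h^{(j)}(x)=0$ for all $j<m(x)$. For if $j<r$ is the first index with $h^{(j)}(x)\ne0$, then $Kg(y)\ge|h(y)|\ge c|y-x|^j$ near $x$, so $m(x)\le j$.

\begin{lemma}\label{lem:strain}
The ratios \eqref{eq:strain} are bounded outside any neighborhood of the infinite ends of a chain. In particular, finite chains are mobile. The motion of a mobile chain belongs to $A(u)$.
\end{lemma}

\begin{proof}
Only finitely many cells are involved away from the infinite ends, so (F2) and (F1) bound the last two ratios. By compactness, it suffices to bound the first ratio near each point $x$ that lies in $J$ or is a finite end. There $\phi(y)=O(|y-x|^{m(x)})$, which is $O(g(y))$ if $m(x)<r$. If $m(x)=r$, then $\phi(y)=c(y-x)^r$ on each side of $x$, and $c\neq0$ only if that side lies in a free cell. Then (F3) applies, or $g=+\infty$ on that side.

Now let the strain be $K<\infty$. Near an infinite end, $|\phi^{(r)}|\le K|u^{(r)}|+\text{const}$. This bound is integrable because $u^{(r-1)}$ is convex and continuous on $X$. So $\phi,\dots,\phi^{(r-1)}$ have limits at that end. The zeros $z_n$ accumulate there, so these limits vanish by Rolle's theorem. If the end lies in $(0,1)$, then $\phi^{(r)}$ has bounded variation near it and hence a limit. This limit is zero because the $c_n$ alternate in sign. Thus $\phi$, extended by zero, is in $C^{r-1}(\R)$ and satisfies \eqref{eq:adm}.
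\end{proof}

\subsection{Proof of Theorem~\ref{thm:face}}

\paragraph{Part (i).}
Suppose that an interval without contacts contains infinitely many disjoint loose intervals $[s_i,t_i)$. After discarding at most one of them, it contains their closures. Take $k$ of them, and let $H$ be the convex hull of their closures. As $H$ is compact and has no contact, $\inf_Hg>0$.

For each $i$, choose a bounded Borel function $\beta_i$, vanishing off $[s_i,t_i]$ and not $\kappa$-almost everywhere zero, with $\int\beta_i\,\diff\kappa=0$. Then $\psi_i(x)=\int_{(0,x]}\beta_i\,\diff\kappa$ is non-zero and right-continuous, and vanishes off $[s_i,t_i)$. The linear combinations of the $\psi_i$ that are orthogonal to all polynomials of degree less than $r$ form a space of dimension at least $k-r$. Their $r$-fold integrals from $0$ vanish off $H$ and satisfy \eqref{eq:adm}. Since $k$ is arbitrary, $\dim A(u)=\infty$.

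\paragraph{Part (ii).}
The motions lie in $A(u)$ by Lemma~\ref{lem:strain}. Two chains with the same left end $a$ and the same load near $a$ coincide. Indeed, their loads agree on the common span, and if one chain ended earlier, (L2) for it would contradict (L1) for the other.

Take a finite linear combination of motions of distinct chains, with non-zero coefficients, and let $a$ be the leftmost of their left ends. If $a$ is a finite end, all loads starting there vanish near $a$, so only one of the chains starts at $a$. If $a$ is an infinite end, the loads starting there differ by non-zero constants. By \eqref{eq:motion} and Lemma~\ref{lem:growth}, the other motions are then negligible near $a$ relative to the one with the largest load. In both cases the combination is non-zero. By uniqueness of the extension, so is its restriction to $X$.

\paragraph{Part (iii).}
Let $u$ be tame with finitely many mobile chains, and let $h\in A(u)$, $h\ne0$.

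\textbf{Step 1: $h^{(r)}$ is constant on each free cell and zero elsewhere.} Constancy follows from \eqref{eq:adm}. Suppose that $h^{(r)}$ has a non-zero limit at $x\in(0,1)$ from one side. On a short open interval on that side, $\rho$ is bounded away from zero. By Rolle's theorem $h$ has at most $r$ zeros there, so a shorter such interval has no contact. By tameness and footnote~\ref{fn:loose}, it contains finitely many points of $\supp\kappa$. Hence $u^{(r)}$ is constant on an open interval adjacent to $x$ on that side.

If $h^{(r)}(x)\neq0$, it follows that $x$ lies in a cell, on which $h$ is a polynomial of degree $r$. Conditions (F2) and (F3) follow from \eqref{eq:adm}. If $u^{(r)}$ were continuous at an endpoint of this cell in $(0,1)$, then $h^{(r)}$ would be too. The previous paragraph would then extend the cell beyond that endpoint, contrary to maximality. So (F1) holds and the cell is free.

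\textbf{Step 2: $h$ splits into proper clamped splines.} Let $Z\subset\R$ be the set of accumulation points of zeros of $h$. It is closed, and its complement is bounded and non-empty. By Rolle's theorem, $h,\dots,h^{(r-1)}$ vanish on $Z$. Let $J=(a,b)$ be a connected component of $\R\setminus Z$.

Contacts are zeros of $h$, so each compact subinterval of $J$ contains finitely many. It also meets finitely many free cells, by tameness, since a free cell with both endpoints in $(0,1)$ is loose. On a free cell that meets $J$, the function $h$ is a non-zero polynomial, so the interior of that cell lies in $J$. Finally, these cells span $J$. Otherwise, near one end of $J$, $h$ would be a polynomial of degree less than $r$ with a zero of order $r$ at that end, and so would vanish there. Thus these cells form a frame with span $J$, on which $h$ is a proper clamped spline.

\textbf{Step 3: cells that violate condition 2 of Theorem~\ref{thm:ext} contain a finite chain.} Suppose that $k$ consecutive free cells have fewer than $k-r$ contacts in their span. A clamped spline on this frame has $k$ coefficients subject to fewer than $k$ linear equations, so a non-zero one exists. By (E), any of its components is the span of a finite frame. Lemma~\ref{lem:extract} gives a finite chain inside it. This step uses no assumption on $u$.

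\textbf{Step 4: $h$ is regular near each infinite end of $J$.} If not, the monotone integer-valued function $N-\sigma_h$ is unbounded. Since $0\le\sigma_h\le r$, there are infinitely many disjoint intervals $(x,y]\subset J$ with $N(y)-N(x)\ge r+2$. In each, the number of whole cells exceeds the number of contacts by at least $r+1$. Step 3 gives infinitely many finite chains. They are mobile, contrary to our assumption.

\textbf{Step 5: $J$ contains a mobile chain starting at $a$.} Lemma~\ref{lem:extract} gives a chain with span $(a,b')\subseteq J$. By \eqref{eq:motion}, its motion satisfies $\sigma_\phi\ge\sigma_h$, with equality near $a$. Every infinite end of this chain is an infinite end of $J$. By Lemma~\ref{lem:growth}, both $\phi/h$ and $c_n(\phi)/c_n(h)$ are bounded near it, say by $K'$.

The $c_n(h)$ alternate in sign there. At a common endpoint of $C_n$ and $C_{n+1}$, therefore,
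\[
|\Delta\phi^{(r)}|\le K'\bigl(|c_n(h)|+|c_{n+1}(h)|\bigr)=K'\,|\Delta h^{(r)}| .
\]
The same bound is immediate at an endpoint of a single cell. By \eqref{eq:adm}, the three ratios \eqref{eq:strain} are bounded near the infinite ends. By Lemma~\ref{lem:strain}, the chain is mobile.

\textbf{Step 6: elimination.} Order the mobile chains by increasing left end and, for equal left ends, by decreasing load. By Step 5, $\R\setminus Z$ has finitely many connected components. Call the chain that Step 5 gives in the leftmost one the \emph{leading chain} of $h$. Let $a$ be its left end and $\phi$ its motion. Both $h$ and $\phi$ vanish to the left of $a$. By Lemma~\ref{lem:growth} or (E), $h/\phi$ has a finite limit $t$ at $a$.

Put $h_1=h-t\phi\in A(u)$, and suppose that $h_1\ne0$. If the leading chain of $h_1$ also starts at $a$, then $a$ is an infinite end, because otherwise $h_1$ vanishes on the first cell. Since $h_1/\phi\to0$, Lemma~\ref{lem:growth} then gives $\sigma_{h_1}<\sigma_\phi$ near $a$. So in every case the leading chain of $h_1$ comes strictly after that of $h$. There are finitely many mobile chains, so repeating this step leads to the zero function. Hence $h$ is a linear combination of their motions. \qed

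\subsection{Proof of Theorem~\ref{thm:ext}}

The function $u$ is extreme if and only if $A(u)=\{0\}$. By Theorem~\ref{thm:face}, this holds if and only if $u$ is tame and no chain is mobile. By Lemma~\ref{lem:strain}, the latter means that there is no finite chain and that condition 3 holds.

A finite chain with $k$ cells has $k-r-1$ contacts in its span, so it violates condition 2. Conversely, any violation of condition 2 produces a finite chain, by Step 3 above. \qed

\end{document}
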